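\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\Nm}{\mathrm N}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ext}{\textstyle\bigwedge^2}
\newcommand{\hpg}[5]{{}_{#1}\mathrm{F}_{\!#2}\!\left(\left.{#3 \atop #4}\right| #5 \right)}

\begin{document}

\title{Short hypergeometric formulas for Dirichlet $L$-values}
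\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11Y60; Secondary 11G55, 11M06, 11R70, 11Y16, 33C20}
\keywords{Dirichlet $L$-values, hypergeometric series, dilogarithm, Bloch group, smooth numbers}

\begin{abstract}
Assuming the generalized Riemann hypothesis, we prove that every odd quadratic Dirichlet $L$-value at $2$ has a very short hypergeometric formula. If $-d<0$ is a fundamental discriminant, then
\[
\sqrt d\,L_{-d}(2)=\sum_i c_i\sqrt{z_i}\;\hpg32{\frac12,\,\frac12,\,\frac12}{\frac32,\,\frac32}{z_i},
\]
where $c_i$ and $z_i$ are rational, $0<z_i\le\frac45$, and the entire right-hand side can be written down with $(\log d)^{O(1)}$ digits. The earlier general formulas require about $\sqrt d$ terms or more. We also show how to find a formula of this kind, of subexponential length, in time subexponential in $\log d$. Both results come from a compact representation for the generator of the Bloch group of $\Q(\sqrt{-d})$.
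\end{abstract}

\maketitle

\section{Introduction}

The numbers $L_{-d}(2)=\sum_{n\ge1}\left(\frac{-d}{n}\right)n^{-2}$ include Catalan's constant. They also give the volumes of Bianchi orbifolds and the values of many lattice sums. For a few small discriminants they can be written in terms of rapidly converging hypergeometric series. Put
\begin{equation}\label{H def}
H(z):=\sum_{n=0}^\infty\binom{2n}{n}\frac{z^{n+1/2}}{4^n(2n+1)^2}
=\sqrt z\;\hpg32{\frac12,\,\frac12,\,\frac12}{\frac32,\,\frac32}{z}.
\end{equation}
Then $\sqrt3\,L_{-3}(2)=\frac83H(\frac14)$, and Zagier's evaluation for $d=7$ \cite{Za} can be put in the form
\begin{equation}\label{example}
\frac{7\sqrt7}{8}L_{-7}(2)=3H\!\left(\frac78\right)+3H\!\left(\frac7{16}\right)+H\!\left(\frac7{32}\right)-\frac\pi2\log\frac{49}8.
\end{equation}
The last term is itself a combination of values of $H$ (see \eqref{duplication}). Such identities look like accidents of small numbers. In this paper we show that, under the generalized Riemann hypothesis (GRH), every discriminant has one whose length is polynomial in the number of digits of $d$.

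Guillera and Rogers \cite{GR} explained many of the known series for $L_{-d}(2)$ by turning Ramanujan's formulas for $1/\pi$ upside-down. Their convergent rational series reach only $d=3$ and $d=4$. For larger $d$ their method produces values of Epstein zeta functions, and in general one has to add up $d^{1/2+o(1)}$ of these, one for each ideal class, to recover $L_{-d}(2)$. The other general methods are no shorter. Splitting the $L$-series into Hurwitz zeta values gives about $d$ series; see Zuniga \cite{Zu} for fast versions with small $d$. Triangulating a Bianchi orbifold \cite{Za}, \cite{BJ} takes $\gg d^{3/2}$ tetrahedra. The approximate functional equation has about $\sqrt d$ terms \cite{Co}, and Hiary's improvement \cite{Hi} for powerful moduli gives nothing for squarefree ones.

Our main result is Theorem \ref{thm formula}. It states that, under GRH,
\begin{equation}\label{main formula}
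\sqrt d\,L_{-d}(2)=\sum_i c_iH(z_i),\qquad c_i\in\Q,\quad z_i\in\Q\cap\left(0,\tfrac45\right],
\end{equation}
where the numerators and denominators of all of the $c_i$ and $z_i$ together have at most $(\log d)^C$ digits. If we allow $\exp(C\sqrt{\log d\log\log d})$ digits, then a randomized algorithm finds the formula within the same amount of time. This gives a method for computing $L_{-d}(2)$ which is quasi-linear in the precision, and subexponential in $\log d$. Both statements follow from Theorem \ref{thm Bloch}, which produces a short expression for the generator of the Bloch group of $\Q(\sqrt{-d})$, up to torsion and a factor of $2$. This is an analogue for $K_3$ of the compact representation of fundamental units \cite{BTW}, and of the class group and regulator algorithms in \cite{HM} and \cite{Bu}.

The idea of looking for Bloch group elements among solutions of the $S$-unit equation is not new. It underlies the computations of Browkin and Gangl \cite{BrG}, and of Burns, de Jeu, Gangl, Rahm and Yasaki \cite{BJ}, who found generators for all $d\le1000$. Belabas and Gangl \cite{BeG} treat $K_2$ in a similar way, and Gangl, Gunnells and Yasaki \cite{GGY} use elements of weight $3$ to obtain zeta values to high precision. What has been missing is a proof that a small set of primes and a small number of relations are enough.

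Our proof has three parts. In Section \ref{sec smooth} we find smooth values of linear forms, uniformly in $d$. The method follows Lagarias and Soundararajan \cite{LS}, together with the Cauchy--Schwarz argument for systems of complexity one in \cite{GT}. In Section \ref{sec descent} we use these values to remove large primes from any relation. This is an effective version of Tate's method for $K_2$ (see \cite{BeG}). The main difficulty is to show that a few random relations generate all of the others. We do this in Section \ref{sec generation}, by using Hecke operators to push cycles of $\SL_N$ away from any set of small measure. Random cones of this general type appear in Gromov's work on expansion \cite{Gr}.

\section{Review of the Bloch group}\label{sec review}

Let $K=\Q(\sqrt{-d})\subset\C$, let $\OO$ be its ring of integers, and set $\LL=\log d$. We assume that $d$ is large, and that the Hecke $L$-functions of $K$ satisfy GRH. Fix a large absolute constant $C_0$, and let
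\begin{equation}\label{y range}
\LL^{C_0}\le y\le\exp\sqrt{\LL\log\LL},\qquad Y:=y\,\LL^{\LL/\log y}.
\end{equation}
An element of $K$ is \textit{small} if it equals $\alpha/n$, with $\alpha\in\OO$, $n\in\Z$ and $|\alpha|,|n|\le d^{O(1)}$. Vectors, matrices and linear forms are small if their entries are small. Ideals and lattices are small if they have small generators. The exponent in this definition will be enlarged a bounded number of times. Implied constants may depend on it, but $C_0$ does not. Small integers can be factored in expected time $Y^{O(1)}$.

Choose prime ideals $\fl_0,\fl_1,\fl_2,\fl_3$ above $7,11,13,17$, and let $S$ consist of all other prime ideals of norm at most $y$. An \textit{$S$-ideal} is a product of primes from $S$. Put $M=K^\times/\{\pm1\}$ and $U=\OO_S^\times/\{\pm1\}$. For a formal sum $\xi=\sum n_i[x_i]$, with $n_i\in\Z$ and $x_i\in K\setminus\{0,1\}$, define
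\[
\omega(\xi)=\sum n_i\,x_i\wedge(1-x_i)\in{\ext}M,\qquad D(\xi)=\sum n_iD(x_i),
\]
where $D(x)=\Im\operatorname{Li}_2(x)+\arg(1-x)\log|x|$. Let $\psi=(\omega,D)$. The object which we need to compute is
\[
\Gamma:=\operatorname{im}\psi\cap\left({\ext}U\oplus\R\right).
\]
Homology of groups is computed with the homogeneous bar complex, whose simplices are tuples $(g_0,\dots,g_j)$. We require four known results.

\smallskip
(K1) By Matsumoto's theorem, ${\ext}M/\operatorname{im}\omega=K_2(K)/\{-1,K^\times\}$. The group $K_2(\OO_S)$ is the subgroup of $K_2(K)$ on which the tame symbols outside of $S$ vanish. Its order is $|K_2(\OO)|\prod_{\fp\in S}(\Nm\fp-1)$, and $K_3(\OO_S)\to K_3(K)$ is onto \cite{We}. The $2$-rank of $K_2(\OO)$ is $O(\LL)$, by Tate's formula \cite{Ta}.

(K2) There is an absolute constant $N\ge3$, such that $G:=\SL_N(\OO_S)$ satisfies $H_2(G)=K_2(\OO_S)$, and $H_3(G)\to H_3(\SL(\OO_S))$ is onto \cite{vdK}, \cite{Su2}. The symbol $\{u,v\}$ is represented by the torus cycle of the commuting matrices $\operatorname{diag}(u,u^{-1},1,\dots)$ and $\operatorname{diag}(v,1,v^{-1},1,\dots)$ \cite{Mi}.

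(K3) Let $\operatorname{vol}$ be the imaginary part of the Cheeger--Chern--Simons class on $H_3(\SL(\C))$. Its values on $K_3(K)$ form a group $R\Z$, with $R>0$. These are exactly the values of $D$ on the Bloch group of $K$ \cite{Su}, \cite{Zi}. If $\omega(\xi)=0$, then $2\xi$ lies in the Bloch group, so $D(\xi)\in\frac12R\Z$. Since $\operatorname{vol}$ is Beilinson's regulator \cite{DHZ}, the Lichtenbaum formula proved in \cite[\S2.1]{BJ} gives
\begin{equation}\label{Lichtenbaum}
d^{3/2}L_{-d}(2)=2^a\,|K_2(\OO)|\,R,\qquad a\in\Z,\quad a=O(1).
\end{equation}

(K4) Let $g_0,\dots,g_3$ be $N\times N$ matrices. For nonnegative integers $t_i$ with $t_0+\dots+t_3=N$, let $\Delta_t$ be the determinant formed from the first $t_i$ columns of each $g_i$. The quadruple is \textit{generic} if no $\Delta_t$ vanishes. Its \textit{cross-ratios} are the numbers
\[
\frac{\Delta_{\alpha+e_0+e_3}\Delta_{\alpha+e_1+e_2}}{\Delta_{\alpha+e_0+e_2}\Delta_{\alpha+e_1+e_3}},\qquad \alpha_i\ge0,\quad\alpha_0+\dots+\alpha_3=N-2.
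\]
Suppose that a $3$-cycle of $\SL_N(\C)$ consists of generic quadruples, and let $\xi$ be the corresponding formal sum of cross-ratios. Then $\xi$ lies in the Bloch group of $\C$, and $D(\xi)$ is the volume of the cycle \cite[Theorem 1.5]{GTZ}. If the entries lie in $K$, it follows that $\omega(\xi)=0$, because ${\ext}M$ is torsion free.

\smallskip
We also need Matsumoto's theorem at the level of cochains.

\begin{lemma}\label{lem cochains}
There are left-invariant cochains $c_2$ and $c_3$ on $\GL_N(K)$, with values in ${\ext}M$ and in formal sums respectively, such that $\omega\circ c_3=c_2\circ\partial$. If $z$ is a $2$-cycle of $\SL_N(K)$, then $c_2(z)$ represents its class in $K_2(K)$. Each value of $c_2$ or $c_3$ has $O(1)$ terms $a\wedge b$ or $\pm[x]$. These are computed from the matrices $g_i^{-1}g_j$ by a fixed list of field operations and zero tests.
\end{lemma}

\begin{proof}
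Embed $\GL_N$ in $\SL_{N+1}$. Gaussian elimination lifts every matrix $g$ to a word $s(g)$ of bounded length in the Steinberg group. The word is given by fixed rational functions on each of finitely many strata defined over $\Q$. The cocycle $s(g)s(g')s(gg')^{-1}$ induces the isomorphism between $H_2(\SL)$ and $K_2$.

At the generic point of an irreducible subvariety of pairs, this cocycle is a product of symbols. That identity involves finitely many Steinberg relations, so it holds on a dense open subset. Noetherian induction then gives formulas for $c_2$ on finitely many strata. At the generic point of a subvariety of triples, $c_2\circ\partial$ vanishes in $K_2$. By Matsumoto's theorem it is a finite sum of terms $\pm x\otimes(1-x)$. A second Noetherian induction gives $c_3$.
\end{proof}

\section{Smooth values of linear forms}\label{sec smooth}

Let $\eta=10^{-5}$, let $y^{1/2}\le z\le y$, and let $\PP$ be the set of primes with $z/e<\Nm\fp\le z$. We choose $C_0$ so that $\LL^3\le z^\eta$. Suppose that $\chi$ is a unitary Hecke character whose infinite component is a power of $\alpha/|\alpha|$. If this power, the norm of the conductor, and $|t|$ are all at most $d^{O(1)}$, then GRH gives \cite[Chapter 5]{IK}
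\begin{equation}\label{GRH}
\sum_{\fp\in\PP}\frac{\chi(\fp)\log\Nm\fp}{\Nm\fp^{1+it}}=1_{\chi=1}\int_{z/e}^z\frac{du}{u^{1+it}}+O(z^{-1/2}\LL^2).
\end{equation}
Define $f$ by
\[
\sum_\fb f(\fb)\Nm\fb^{-s}=P(s)^m,\qquad P(s)=\sum_{\fp\in\PP}\frac{\log\Nm\fp}{\Nm\fp^{s}},
\]
and suppose that $X:=(z/\sqrt e)^m$ satisfies $d^{100}\le X\le d^{O(1)}$. Then $m\asymp\LL/\log y$ tends to infinity, $P(1)^m\asymp1$, and $0\le f\le(m\log z)^m$.

Let $\fa$ be a fractional ideal, and write $[\alpha]=\alpha\fa^{-1}$ for $\alpha\in\fa$. Rescale $\fa\subset\C$ so that $|\alpha|^2=\Nm[\alpha]$. Its covolume is then $\sqrt d/2$. Put $g(\alpha)=L_{-d}(1)f([\alpha])$. Let $c_\fq(\alpha)$ be the sum of the additive characters of $\fa$ of conductor $\fq$. This is the Ramanujan sum $\sum_{\fd\mid(\fq,[\alpha])}\mu(\fq/\fd)\Nm\fd$, so it only depends on $[\alpha]$. Finally, fix a smooth function $0\le\Phi\le1$ which is supported on $[\frac12,2]$ and equals $1$ near $1$.

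\begin{lemma}\label{lem exponential}
Let $Q\le X^{1/100}$. There is a function
\[
\nu(\alpha)=\sum_{\Nm\fq\le Q}w_\fq(\log|\alpha|^2)\frac{c_\fq(\alpha)}{\varphi(\fq)}
\]
with the following properties for $X/2\le|\alpha|^2\le2X$.
\begin{enumerate}
\item[(i)] We have $w_1\gg m^{-1/2}$, and $w_\fq^{(k)}\ll z^k\Nm\fq^{4\eta}$ for $k\ge0$. If $\fr$ is coprime to $\fq$ and to $\PP$, then $w_{\fq\fr}=\mu(\fr)w_\fq$.
\item[(ii)] Both $g$ and $\nu$ are $O(X^{3\eta})$.
\item[(iii)] Uniformly for $\xi\in\C$,
\[
\sum_{\alpha\in\fa}\Phi(|\alpha|^2/X)\left(g(\alpha)-\nu(\alpha)\right)e^{2\pi i\Re(\xi\alpha)}\ll XQ^{-1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $\Nm\fq\le X$ define
\[
w_\fq(v)=\frac1{2\pi}\int_{-z}^z\mathcal G_\fq(1+it)e^{itv}dt,\qquad
\mathcal G_\fq(s)=\sum_\fb\frac{f(\fb)c_\fq(\fb)}{\Nm\fb^s}.
\]
The last claim in (i) is immediate. By \eqref{GRH}, $w_1$ differs by $O(mz^{-0.49})$ from the density of a sum of $m$ independent uniform variables on $[\log z-1,\log z]$. We evaluate it within $O(1)$ of the mean, so $w_1\gg m^{-1/2}$.

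To bound $w_\fq$, we may assume that all of the prime factors of $\fq$ lie in $\PP$. Since
\[
\sum_{\fd\mid\fb}\frac{f(\fb)}{\Nm\fb}\ll\frac{(m\log z)^{\Omega(\fd)}}{\Nm\fd},
\]
where the sum is over $\fb$, we have $\mathcal G_\fq(1+it)\ll\Nm\fq^{3\eta}$. The primes dividing $\fq$ contribute only $O(\LL/z)$ to $P(1)$. If we separate them by the binomial theorem, and use $|c_\fq|\le\Nm\fq$, then we also obtain
\[
|\mathcal G_\fq(1+it)|\le\Nm\fq\left(\min(1,2/|t|)+z^{-0.49}\right)^m.
\]
Take the geometric mean of these bounds, with weights $1-\eta$ and $\eta$, and integrate. This proves (i). Part (ii) follows from (i), from $L_{-d}(1)\ll\LL$, and from the divisor bound.

Now we prove (iii). By the pigeonhole principle there is a $q\in\OO$, with $0<|q|\le X^{1/4}$, such that
\[
\xi=\xi_0+\beta,\qquad q\xi_0\in\fa^*,\qquad|\beta|\ll X^{-1/4}|q|^{-1},
\]
where $\fa^*$ is the dual lattice. Let $\fq\mid q$ be the conductor of the character $\xi_0$, and put $B=1+|\beta|\sqrt X$. Notice that $B\sqrt{\Nm\fq}\ll X^{1/4}$.

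First consider the sum involving $f$. Write $f\Phi=X\cdot(f/|\alpha|^2)\cdot(|\alpha|^2\Phi/X)$. Expand $(|\alpha|^2\Phi/X)e^{2\pi i\Re(\beta\alpha)}$ in the characters $(\alpha/|\alpha|)^k|\alpha|^{-2it}$ of $\C^\times$. Its derivatives of order $j$ on this two-dimensional group are $O(B^j)$. By Cauchy--Schwarz and Plancherel, the coefficients have $L^1$ norm $O(B)$, and those with $|k|+|t|>X$ are negligible.

Next fix the part $\fd$ of $[\alpha]$ which is composed of primes dividing $\fq$, and fix one $\alpha_0$ with this part. The character $\xi_0$ becomes a function of $\alpha/\alpha_0\in(\OO/\fq)^\times$. Its expansion in multiplicative characters has $\ell^1$ norm at most $\sqrt{\Nm\fq}$, and its constant term is $c_\fq(\fd)/\varphi(\fq)$. Finally detect the ideal class of $[\alpha]$ by averaging over characters.

We are left with sums of $f(\fd\fb)\chi(\fb)\Nm(\fd\fb)^{-1-it}$ over $\fb$ coprime to $\fq$, where $\chi$ is a Hecke character modulo $\fq$. Each one is a multiple of the $(m-\Omega(\fd))$-th power of the sum \eqref{GRH}. Unless $\chi=1$ and $|t|\le z$, that sum is $O(z^{-1/2}\LL^2)$. Insert this bound, and add over $\fd$ by the binomial theorem. The result is at most $z^{-0.49m}\le X^{-0.49}$. Hence these terms contribute $O(X^{0.76})$ in total. The remaining terms reassemble into $w_\fq$. By the class number formula,
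\begin{equation}\label{major arc}
\sum_\alpha\Phi\, g\,e^{2\pi i\Re(\xi\alpha)}
=\frac{2}{\sqrt d\,\varphi(\fq)}\int_\C\Phi\,w_\fq\,e^{2\pi i\Re(\beta\alpha)}d^2\alpha+O(X^{0.8}).
\end{equation}

For the sum involving $\nu$, expand each $c_\fr$ into characters $\xi_1$, and apply Poisson summation. The Fourier transform of $\Phi w_\fr$ decays rapidly beyond $zX^{-1/2}$. If $\xi_1\ne\xi_0$ is a frequency of conductor $\fr$, with $\Nm\fr\le Q$, then $|\xi_1-\xi_0|\gg(dQ)^{-1/2}|q|^{-1}$. This is much larger than $|\beta|+X^{-1/3}$, so only $\xi_1=\xi_0$ contributes. When $\Nm\fq\le Q$ we recover the main term of \eqref{major arc}. When $\Nm\fq>Q$ there is no such term, but then \eqref{major arc} is $O(XQ^{-1/2})$ by (i).
\end{proof}

\begin{proposition}\label{prop smooth}
Let $\Lambda\subset K^r$ be a small $\OO$-lattice, with $r\le3$. Let $\ell_1,\dots,\ell_t$ be small, pairwise non-proportional linear forms which include the coordinates, with $t\le6$. Assume the following condition:
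\begin{quote}
$(*)$ For each $i$ there are small independent vectors $e,e'$ with $\ell_i(e)\ell_i(e')\ne0$, such that every other form vanishes at $e$ or at $e'$.
\end{quote}
Then in expected time $Y^{O(1)}$ we can find a small $v\in\Lambda$, such that every $\ell_i(v)\ell_i(\Lambda)^{-1}$ is an $S$-ideal.
\end{proposition}

\begin{proof}
Put $\fa_i=\ell_i(\Lambda)$. Since $6<2^3$, there is a $v_1\in\Lambda$ such that no $\ell_i(v_1)\fa_i^{-1}$ is divisible by the cube of a prime above $30$. Replace $\Lambda$ with $\OO v_1+30^3\Lambda$. This only multiplies each $\fa_i$ by an $S$-ideal. For $\fp\mid30$, there is now a class in $\Lambda/\fp\Lambda$ on which every $\ell_i$ generates $\fa_i/\fp\fa_i$. For the other primes, the proportion of such classes is at least $1-6/\Nm\fp>0$.

Let $X=d^C$, where $C$ is large in terms of the exponents in the data, and let $Q=X^{1/200}$. Choose a unit vector $v_0\in\C^r$ with $|\ell_i(v_0)|\gg\|\ell_i\|$ for all $i$, and set $X_i=X|\ell_i(v_0)|^2/\Nm\fa_i$. Take $m=\lceil\frac32\log X/\log y\rceil$, and define $z_i$ by $X_i=(z_i/\sqrt e)^m$. Lemma \ref{lem exponential} supplies $\PP_i$, $g_i$, $\nu_i$ and $\Phi_i$. We estimate
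\[
\Sigma=\sum_{v\in\Lambda}\prod_i(\Phi_ig_i)(\ell_i(v)).
\]
The sum is supported on a ball of radius $O(\sqrt X)$. The ball contains $\asymp V:=X^r/\operatorname{covol}\Lambda$ lattice points.

Replace $g_i$ with $\nu_i$, one index at a time. To estimate the change, scale $e$ and $e'$ into $\Lambda$, and split $\Lambda$ into cosets of $\OO e+\OO e'$. At most $d^{O(1)}X^{r-2}$ cosets meet the ball. By $(*)$, each of them contributes a sum
\[
\sum_{j,j'\in\OO}F\left(\alpha+j\ell_i(e)+j'\ell_i(e')\right)A(j)A'(j'),\qquad F=\Phi_i(g_i-\nu_i),
\]
where $\|A\|_2\|A'\|_2\le d^{O(1)}X^{1+20\eta}$. By Parseval's identity this is at most $\|\widehat F\|_\infty\|A\|_2\|A'\|_2$. The powers of $d$ do not depend on $C$, so the total change is $O(VX^{-1/1000})$.

Now expand the $\nu_i$. For a tuple $\mathbf q=(\fq_i)$, let $E(\mathbf q)$ be the mean of $\prod c_{\fq_i}(\ell_i(v))/\varphi(\fq_i)$ over $\Lambda$. Let $I(\mathbf q)$ be the integral of $\prod\Phi_iw_{i,\fq_i}$ over $\C^r$, divided by $\operatorname{covol}\Lambda$. The first product has an integer period which is at most $Q^6$, and the second varies on the scale $\sqrt X/y$. Thus
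\begin{equation}\label{Sigma}
\Sigma=\sum_{\Nm\fq_i\le Q}E(\mathbf q)I(\mathbf q)+O(VX^{-1/1000}).
\end{equation}
We have $I(\mathbf 1)\gg Vm^{-3}$ and $I(\mathbf q)\ll V\prod\Nm\fq_i^{4\eta}$.

The function $E$ is multiplicative, and $E(\mathbf q)\prod\varphi(\fq_i)$ counts the tuples of characters $\xi_i$, of conductor $\fq_i$, with $\sum\xi_i\circ\ell_i=0$. Call $\fp$ exceptional if some map $(\ell_i,\ell_j):\Lambda\to\fa_i\oplus\fa_j$, with $i\neq j$, is not onto at $\fp$. There are $O(\LL)$ exceptional primes. Suppose that the $\fq_i$ are powers of $\fp$, and that the largest is $\fp^k\ne1$. Then $E=0$ unless two indices attain $\fp^k$. One of these two characters is determined by all of the others. If $\fp$ is not exceptional, then both are determined by the remaining ones. Therefore $E\le\varphi(\fp^k)^{-1}$ always, and $E\le\varphi(\fp^k)^{-2}$ for non-exceptional $\fp$.

Write $\mathbf q=\mathbf q'\mathbf q''$, where $\mathbf q'$ is the part supported on $\PP^*=\bigcup\PP_i$. Then $I(\mathbf q)=I(\mathbf q')\prod\mu(\fq_i'')$. Complete the sum over $\mathbf q''$. By Rankin's trick with exponent $\frac14$, the error is $VQ^{-1/4}\exp O(\sqrt\LL)$. The main term of \eqref{Sigma} becomes
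\[
\prod_{\fp\notin\PP^*}\sigma_\fp\cdot\sum_{\mathbf q'}E(\mathbf q')I(\mathbf q'),
\]
where $\sigma_\fp$ is $(1-1/\Nm\fp)^{-t}$ times the proportion considered in the first paragraph. We have $\sigma_\fp=1+O(\Nm\fp^{-2})$ at non-exceptional primes, so the product is at least $\LL^{-O(1)}$. The terms with $\mathbf q'\ne\mathbf 1$ add up to $O(V\LL y^{-0.49})$, which is negligible compared with $I(\mathbf 1)$.

It follows that $\Sigma\ge V\LL^{-O(1)}$. Each summand is at most $\LL^{O(m)}$. Hence a random lattice point in the ball has the required property with probability at least $\LL^{-O(m)}\ge Y^{-O(1)}$.
\end{proof}

\section{Removing the large primes}\label{sec descent}

Let $\fp$ be a small prime outside of $S$, or the unit ideal. Let $\mathrm{Cl}_\fp$ be the ray class group, and let $U(\fp)\subset U$ consist of the $S$-units which are congruent to $\pm1$ modulo $\fp$. Thus $U(\fp)$ is the kernel of $\Z^S\to\mathrm{Cl}_\fp$. The next lemma is a variation on \cite{HM}.

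\begin{lemma}\label{lem units}
In expected time $Y^{O(1)}$ we can find a small $S$-ideal in the class of any small ideal coprime to $\fp$. In the same time we can find $y^{O(1)}$ small elements of $U(\fp)$, which generate it with probability at least $1-e^{-y}$.
\end{lemma}

\begin{proof}
Take $z=y$, and give $\fb$ a probability proportional to $f(\fb)/\Nm\fb$. By \eqref{GRH}, we can choose $m\ll\LL/\log y$ so that every class has probability at least $1/(2|\mathrm{Cl}_\fp|)$. A single ideal has probability at most $\LL^{O(m)}y^{-m}$. The integral ideals of norm at most $y^m$ in a class $\gamma$ correspond to the points of a lattice coset in a disc, and there are $O(\LL y^m/|\mathrm{Cl}_\fp|)$ of them. So the proportion of $S$-ideals among them is at least $\LL^{-O(m)}$. By repeated trials we can draw a uniformly random one, which we call $\fb(\gamma)$.

For each $\fq\in S$, draw $\gamma$ from the distribution above, and form
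\begin{equation}\label{unit sample}
\fb(\gamma)\,\fq\,\fb(\gamma\fq)^{-1}\in U(\fp)
\end{equation}
with two independent draws. Let $U'$ be a proper subgroup of $U(\fp)$. Every class is a product of $m$ primes, so $U(\fp)$ is generated by words of length at most $2m+1$. Hence some word $\fq_1^{\pm1}\cdots\fq_n^{\pm1}$, with $2\le n\ll m$, lies in $U(\fp)\setminus U'$. Follow this word around $\mathrm{Cl}_\fp$, starting from a uniformly random class, and draw one ideal at each vertex of the loop. This writes the word as a product of $n$ elements \eqref{unit sample} or their inverses, each with $\gamma$ uniform. Therefore, for some $\fq$, our sample leaves $U'$ with probability $\gg1/m$. By Hadamard's inequality, an increasing chain of subgroups generated by small elements has length $y^{O(1)}$. The lemma follows.
\end{proof}

Let $S'$ be the set of primes outside of $S$ with norm at most $d^{C_1}$, where $C_1$ will be fixed in the next section. Let $W$ consist of the elements of ${\ext}M$ which are built from $(S\cup S')$-units, and whose tame symbols are $\pm1$ at every prime of $S'$.

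\begin{proposition}\label{prop descent}
With probability $1-o(1)$, the random construction below defines a homomorphism
\[
\delta:W\oplus\R\longrightarrow{\ext}U\oplus\R,
\]
which is the identity on ${\ext}U\oplus\R$, and which satisfies $w-\delta w=\psi(\xi_w)$ for a formal sum $\xi_w$. Suppose that the first component of $w$ is a sum of $y^{O(1)}$ terms $a\wedge b$ with small entries. Then $\xi_w$ is computed in expected time $Y^{O(1)}$. It has $y^{O(1)}$ terms $n[x]$, where $x$ is small and $\log|n|\le y^{O(1)}$.
\end{proposition}

\begin{proof}
For each $\fp\in S'$, Lemma \ref{lem units} gives a small $\pi_\fp$ which generates $\fp$ times an $S$-ideal. It also gives generators of $U(\fp)$. The total probability of failure is $d^{O(1)}e^{-y}$. Modulo $\pm1$, the group of $(S\cup S')$-units is the direct product of $U$ and the free abelian group on the $\pi_\fp$.

For distinct $\fp,\fq\in S'$, apply Proposition \ref{prop smooth} to the forms $a$, $b$, $a+b$ on $\fp\oplus\fq$, and put $x=-a/b$. Then
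\begin{equation}\label{two primes}
\omega([x])\equiv-\pi_\fp\wedge\pi_\fq\pmod{U\wedge\langle U,\pi_\fp,\pi_\fq\rangle}.
\end{equation}

Now let $u\ne\pm1$ be one of the generators of $U(\fp)$, with its sign chosen so that $u\equiv1\pmod\fp$. Consider the forms
\[
t,\quad a,\quad b,\quad a-t,\quad b-a,\quad ut-b
\]
on the lattice of $(t,a,b)\in\OO^3$ with $ut\in\OO$ and $t\equiv a\equiv b\pmod\fp$. The images of the first three forms are $S$-ideals, and the last three have image $\fp$. Let $e_t,e_a,e_b$ be the coordinate vectors. Condition $(*)$ holds for the six forms, in order, with the pairs
\begin{gather*}
\{e_t,(1,1,u)\},\quad\{e_a,(1,1,1)\},\quad\{e_b,(1,u,u)\},\\
\{e_t,e_a\},\quad\{e_a,e_b\},\quad\{e_t,e_b\}.
\end{gather*}
Proposition \ref{prop smooth} gives three $S$-units $x_1=a/t$, $x_2=b/a$ and $x_3=ut/b$. Their product is $u$, and each $1-x_i$ lies in $\pi_\fp U$. Thus
\begin{equation}\label{one prime}
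\omega([x_1]+[x_2]+[x_3])\equiv u\wedge\pi_\fp\pmod{{\ext}U}.
\end{equation}

Given $w$, use \eqref{two primes} to cancel every term $\pi_\fp\wedge\pi_\fq$. What remains is $\sum u_\fp\wedge\pi_\fp$ modulo ${\ext}U$. The tame symbols have not changed, so $u_\fp\in U(\fp)$. Fix a basis of each $U(\fp)$, expressed in terms of the generators, and cancel the remaining terms with \eqref{one prime}. Both steps are linear in $w$. The size bounds follow from polynomial-time linear algebra over $\Z$. Only the primes which occur in $w$ are used, so the algorithm makes each random choice when it is first needed, and then stores it.
\end{proof}

In particular, $\delta\psi([x])\in\Gamma$ whenever $x$ and $1-x$ are $(S\cup S')$-units. We also write $\delta$ for the induced map $W\to{\ext}U$.

\section{Generating all of the relations}\label{sec generation}

We now specify a random quadruple of matrices, which we call a \textit{test}. The goal is to show that the homology of $G$ is carried by any invariant set of quadruples which contains most tests.

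\subsection{Hermitian lattices}
Let $\mathcal X$ be the set of pairs $p=(L,h)$, where $L\subset K^N$ is an $\OO$-lattice with $\bigwedge^NL=\bigwedge^N\OO^N$, and $h$ is a Hermitian norm on $\C^N$ of determinant $1$. This is the quotient of the adelic group $\SL_N(\mathbb A_K)$ by its standard maximal compact subgroup. Let $o$ be the standard pair. Define
\[
\operatorname{dist}(p,p')=\log n+\max_{v\ne0}\left|\log\frac{h(v)}{h'(v)}\right|,
\]
where $n$ is the least positive integer with $nL\subset L'$ and $nL'\subset L$. The \textit{depth} of $p$ is $\log(\lambda_N/\lambda_1)$, where the $\lambda_i$ are the successive minima over $K$. Depth is $\SL_N(K)$-invariant, and it is a Lipschitz function of $p$.

A simplex is an ordered tuple of points. We tag each point with an element of $G$, and let $G$ act on the tags by left multiplication. Tags have no effect on distances. They make the action free, and they allow an algorithm to recognize orbits. Cycles of dimension zero are understood to have degree zero.

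\begin{lemma}\label{lem filling}
Let $z$ be a cycle of dimension at most $2$, whose simplices have diameter at most $\rho$, and whose lattices differ only at primes of norm at most $y$.
\begin{enumerate}
\item[(i)] The cycle bounds a chain of simplices of diameter $O(\rho+\log y)$. If $z$ has $\LL^{O(1)}$ simplices, all within $O(\LL)$ of a point, then so does the chain. In that case the chain can be computed in polynomial time.
\item[(ii)] If $\rho\ll\LL$, and the vertices of $z$ have depth $O(\LL)$, then $z$ bounds a chain in which all diameters and depths are $O(\LL)$.
\end{enumerate}
In both cases, the lattices are unchanged at every prime where the lattices of $z$ all agree.
\end{lemma}

\begin{proof}
Contract $z$ to one of its vertices, working at one place of $K$ at a time. At a finite place use geodesic contraction in the Bruhat--Tits building, which is computed from elementary divisors. Round each point to a nearby lattice of determinant $1$. At infinity use geodesic contraction in the symmetric space, and round to norms defined over $K$. Take steps of length $O(1)$. The distance functions in these spaces are convex, so the prisms which are swept out have diameter $O(\rho+\log y)$. This proves (i).

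For (ii), the set of $h$ for which $(L,h)$ has depth at most a given number is contractible. Indeed, Ash's deformation retraction \cite{Ash} of the space of all $h$ onto the set of depth zero never increases the depth. Up to scaling, it shortens vectors while keeping $\lambda_1$ fixed.

Regard the chain from (i) as a cell complex, and keep only its lattices. We construct a continuous function $h$ on this complex. On the cells of $z$ use geodesic simplices. Extend over the other cells in order of dimension, so that the depth with respect to the lattices of each cell is $O(\LL)$. This is possible by contractibility, because the lattices of one cell are within $O(\LL)$ of each other.

Subdivide until $h$ varies by at most $1$ on each simplex. Give each new vertex a lattice from the cell which contains it. The resulting chain bounds a subdivision of $z$. The usual homotopy between $z$ and its subdivision only joins points lying over one simplex of $z$, so it obeys the same bounds.
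\end{proof}

\subsection{Random quadruples}
Let $T_j$ be the random walk on $\mathcal X$ which changes $L$ only at $\fl_j$, and moves to a uniformly random $L'$ of determinant $1$ with $\fl_jL\subset L'\subset\fl_j^{-1}L$. We use the same symbol for its averaging operator. The four operators commute.

We need two parameters, $A=y^{O(1)}$ and $Z=d^{O(1)}$. For $p=(L,h)$ and $r\ge1$, choose an integer $1\le n\le A$ uniformly, and then choose $v\in n^{-1}L$ uniformly subject to $h(v)\le rAZ$. Let $\mu_{p,r}$ be the law of a matrix whose $N$ columns are drawn independently in this way. Let $\mu'_p$ be the law when the columns are uniform in $\{v\in L:h(v)\le Z\}$. Doubling the radius of a centered ball multiplies the number of lattice points by $O(1)$, whatever the lattice. Consequently
\begin{equation}\label{domination}
\mu'_{p'}\le A^{O(1)}\mu_{p,1}\qquad\text{if }\operatorname{dist}(p,p')\le\log A.
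\end{equation}
For the same reason, $\mu_{p,r}\ll\mu_{p',3r}$ if $L=L'$ and $\operatorname{dist}(p,p')\le1$.

To perform a test, take $n_*$ steps of $T_0$ from $o$, and then draw four independent matrices from $\mu_{p,9}$ at the endpoint $p$. Here $n_*$ is a sufficiently large multiple of $\LL$. Once $n_*$ is fixed, we choose $Z$ so that a test is generic with probability $1-O(1/d)$.

Let $\mathcal B$ be an $\SL_N(K)$-invariant set of quadruples. Write $b_r(p)$ for its probability under four draws from $\mu_{p,r}$, and write $\varepsilon(\mathcal B)=T_0^{n_*}b_9(o)$ for the probability that it contains a test.

\begin{lemma}\label{lem mixing}
Let $T$ be any product of the operators $T_i$. If $n$ is at least a sufficiently large multiple of $\LL+\operatorname{depth}(p)$, then
\[
T_j^nTb_1(p)\ll\varepsilon(\mathcal B)+1/d.
\]
\end{lemma}

\begin{proof}
Give $\SL_N(K)\backslash\mathcal X$ its invariant probability measure. By strong approximation, the only functions in $L^2(\SL_N(K)\backslash\SL_N(\mathbb A_K))$ fixed by $\SL_N(K_{\fl_j})$ are the constants. By property (T) \cite{BHV}, the operator $T_j$ has norm at most $\lambda<1$ on functions of mean zero. The constant $\lambda$ is absolute, because only finitely many local fields occur.

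Let $\mathcal A$ average over the norms within distance $1$ of $h$. It commutes with every $T_i$. The functional $F\mapsto\mathcal AF(p)$ has a density on the quotient, and this density is at most $d^{O(1)}e^{O(\operatorname{depth}p)}$. Indeed, the Riemannian volume of the quotient is $d^{O(1)}$ by Siegel's formula. An automorphism of $L$ which moves $h$ by at most $2$ is determined by the images of $N$ independent vectors of length at most $\lambda_N$, so there are at most $(2\lambda_N/\lambda_1)^{O(1)}$ of them. Therefore
\[
\mathcal AT_j^nTb_3(p)=\int b_3+O(1/d).
\]
Now use $b_1\ll\mathcal Ab_3\ll b_9$. The case $p=o$, $j=0$, $T=1$ gives $\int b_3\ll\varepsilon(\mathcal B)+1/d$. The general case then gives the lemma.
\end{proof}

\subsection{Moving cycles away from a small set}
Let $u_1,u_2,\dots$ be the generators of $U$ from Lemma \ref{lem units}, and let $z_{ik}$ be the torus cycle representing $\{u_i,u_k\}$. Call a simplex $(g_0,\dots,g_j)$ of $\GL_N(K)$ small if all of the $g_i^{-1}g_k$ are small.

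\begin{proposition}\label{prop avoid}
There is a number $\varepsilon_0\geq y^{-O(1)}$, and a randomized procedure which produces chains $z'_{ik}$ in time $y^{O(1)}$, with the following property. Suppose that $\mathcal B$ contains all non-generic quadruples, and that $\varepsilon(\mathcal B)\le\varepsilon_0$. Then with probability $1-o(1)$ there is a $G$-equivariant, augmentation-preserving chain map $F$, from the bar complex of $G$ to that of $\GL_N(K)$ in degrees at most $3$, such that
\begin{enumerate}
\item[(i)] $F(z_{ik})=z'_{ik}$ for all $i$ and $k$,
\item[(ii)] every simplex in the image is small, and no $3$-simplex in the image lies in $\mathcal B$.
\end{enumerate}
The procedure does not depend on $\mathcal B$.
\end{proposition}

\begin{proof}
Let $\varepsilon_0=J^{-9}$, where $J$ is a large fixed power of $y$. Notice that $\varepsilon_0>1/d$ by \eqref{y range}. We construct $F=F_3F_2F_1$. Each map is defined on orbit representatives, in order of dimension.

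The first map sends $g$ to the point $g\cdot o$, with tag $g$. On the simplices of the $z_{ik}$, and on their faces, apply this rule to each vertex. On any other simplex $\sigma$, fill $F_1(\partial\sigma)$ using Lemma \ref{lem filling}(ii). The simplices in the image have diameter and depth $O(\LL)$. Their lattices are standard outside of $S$, and in particular at every $\fl_j$.

The second map is defined on the simplices which have these three properties. For a $j$-simplex $\sigma$, the chain $F_2(\sigma)$ will have $\LL^{O(1)}$ simplices of diameter $O(\log y)$, all within $O(\LL)$ of $\sigma$. Its lattices will be standard at $\fl_i$ for $i>j$. Choose one path of the walk $T_j$, of length $n_j$, starting from the standard lattice at $\fl_j$. If $j=0$, move $\sigma$ to the end of the path. If $j>0$, fill $F_2(\partial\sigma)$ with a chain $c$ using Lemma \ref{lem filling}(i). Then move the $\fl_j$-components of all of the vertices of $c$ along the path together. Let $F_2(\sigma)$ consist of the final copy of $c$ and the prisms swept out by $\partial c$, with signs chosen so that $\partial F_2(\sigma)=\partial c$.

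The depths in $c$ are bounded in terms of $\LL$ and $n_0,\dots,n_{j-1}$. So we can choose $n_0,\dots,n_3\ll\LL$ in turn, in such a way that Lemma \ref{lem mixing} applies to the vertices of $c$ (or to $\sigma$, if $j=0$). Fix $A$ so that all of the new simplices have diameter at most $\log A$. Put
\[
b^{(3)}=b_1,\qquad b^{(j-1)}=\sum_{k=0}^{n_j}T_j^kb^{(j)}\quad(j=3,2,1).
\]
We require that $b^{(j)}\le J^{j+1}\varepsilon_0$ at every vertex of $F_2(\sigma)$. Suppose that the requirement holds for the faces of $\sigma$. Along the track of a vertex $p$ of $\partial c$, the expected sum of $b^{(j)}$ is $b^{(j-1)}(p)\le J^j\varepsilon_0$. At a vertex of the final copy, the expected value is at most $\LL^{O(1)}\varepsilon_0$, by Lemma \ref{lem mixing}. By Markov's inequality, the requirement fails for $\sigma$ with probability at most $\LL^{O(1)}/J$. When it holds, every vertex satisfies $b_1\le J^4\varepsilon_0$.

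The third map is defined on simplices $\tau$ of diameter at most $\log A$, whose vertices satisfy $b_1\le J^4\varepsilon_0$. Draw a matrix $s(\tau)$ from $\mu'_p$, where $p$ is the first vertex of $\tau$. Use barycentric subdivision:
\[
F_3(\tau)=\sum\pm\left(s(\tau_0),\dots,s(\tau_j)\right),
\]
where the sum runs over complete flags of faces $\tau_0\subset\dots\subset\tau_j=\tau$. For each flag, complete this tuple to a quadruple with independent draws from $\mu_{\tau_0,1}$. We require that the conditional probability of landing in $\mathcal B$ is at most $J^{j+5}\varepsilon_0$. Suppose that this holds for the faces of $\tau$. There are $O(1)$ flags, so by \eqref{domination} and Markov's inequality it fails for $\tau$ with probability at most $A^{O(1)}/J$.

Since $J^8\varepsilon_0<1$, the requirement implies that every $s(\tau)$ is invertible, and that the $3$-simplices avoid $\mathcal B$. The simplices are small by Cramer's rule, since any determinant formed from their columns has size and denominator at most $(AZ)^{O(1)}$.

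The procedure makes these choices at random for the $y^{O(1)}$ simplices which arise from the $z_{ik}$. This number does not depend on $J$. If $J$ is large enough, then all of the requirements hold with probability $1-o(1)$. For every other simplex a choice meeting the requirement exists, because the probability of failure is less than $1$. Those choices complete the definition of $F$, and they never have to be computed.
\end{proof}

The bar complex of $G$ is free, and that of $\GL_N(K)$ is acyclic. Therefore $F$ induces the natural map on homology. If we rescale the last column of each matrix to have determinant $1$, then the same is true with $\SL_N(K)$ as the target, and the cross-ratios do not change.

We say that $x$ is \textit{attached} to a generic quadruple if it is one of the cross-ratios, or if it occurs in the value of $c_3$. There are $O(1)$ attached numbers. They are small for all generic tests, and for the simplices in Proposition \ref{prop avoid}. We now fix $C_1$ so that $S\cup S'$ contains every prime which occurs in these $x$ and $1-x$, or in the values of $c_2$ on the image of $F$. None of the parameters of this section depend on $C_1$.

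\section{Short formulas}\label{sec formulas}

We first find the generator of the Bloch group, and then convert it into hypergeometric series.

\begin{theorem}\label{thm Bloch}
Assume GRH, and let $y$ satisfy \eqref{y range}. There is a randomized algorithm, with expected running time $Y^{O(1)}$, which with probability $1-o(1)$ finds a formal sum $\xi=\sum n_i[x_i]$ and a rational number $c$ such that
\[
\omega(\xi)=0,\qquad D(\xi)\in\{R,R/2\},\qquad d^{3/2}L_{-d}(2)=c\,D(\xi).
\]
The $x_i$ are small, and $\xi$ and $c$ together have $y^{O(1)}$ digits.
\end{theorem}

\begin{proof}
Fix the generators $u_i$ and the random choices which define $\delta$. Let $\Pi$ be the projection of $\Gamma$ to ${\ext}U$. By (K1), the group ${\ext}U/\Pi$ embeds in the image of $K_2(\OO_S)$ in $K_2(K)/\{-1,K^\times\}$. Apply Proposition \ref{prop avoid} to the set of non-generic quadruples. For every $2$-cycle $z$ of $G$, the element $c_2(Fz)$ lies in $W$, and $\delta c_2(Fz)\in{\ext}U$ represents the class of $z$. By (K2) the embedding is onto. Hence
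\begin{equation}\label{index}
[{\ext}U:\Pi]=2^{-k}\,|K_2(\OO)|\prod_{\fp\in S}(\Nm\fp-1)
\end{equation}
for some $0\le k\ll|S|+\LL$.

For a subgroup $\Gamma'\subset\Gamma$, call a quadruple good if it is generic, and if $\delta\psi([x])$ is defined and lies in $\Gamma'$ for every attached $x$. Let $\mathcal B(\Gamma')$ be the set of all other quadruples. Let $\Pi'$ be generated by the projection of $\Gamma'$, together with the elements
\[
u_i\wedge u_k-\delta c_2(z'_{ik}).
\]
We claim that if $\varepsilon(\mathcal B(\Gamma'))\le\varepsilon_0$, then with probability $1-o(1)$
\begin{equation}\label{claim}
(0,R)\in\Gamma'\qquad\text{and}\qquad2\Pi\subset\Pi'\subset\Pi.
\end{equation}

Take $F$ from Proposition \ref{prop avoid}. By (K1), (K2) and (K3), some $3$-cycle of $G$ has volume $R$. Let $\xi_0$ be the sum of the cross-ratios of its image under $F$. Then $\psi(\xi_0)=(0,R)$ by (K4). All of the quadruples are good, so $(0,R)=\delta\psi(\xi_0)\in\Gamma'$.

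The inclusion $\Pi'\subset\Pi$ holds because $z'_{ik}$ represents $\{u_i,u_k\}$. Conversely, let $w=\sum n_{ik}u_i\wedge u_k$ belong to $\Pi$. Then $2\sum n_{ik}\{u_i,u_k\}$ vanishes in $K_2(K)$, and therefore in $H_2(G)$. Write $2\sum n_{ik}z_{ik}=\partial\zeta$. By Lemma \ref{lem cochains},
\[
2\sum n_{ik}\,\delta c_2(z'_{ik})=\delta\omega\left(c_3(F\zeta)\right).
\]
The right-hand side lies in the projection of $\Gamma'$. Thus $2w\in\Pi'$, and \eqref{claim} is proved.

Next we bound $R$ from below. Apply \eqref{claim} to the group generated by $\delta\psi([x])$, for all $x$ attached to all possible generic tests. The resulting $\Pi'$ has finite index, and its generators have entries of size $\exp(y^{O(1)})$. Hadamard's inequality and \eqref{index} give $|K_2(\OO)|\le\exp(y^{O(1)})$. By \eqref{Lichtenbaum}, $R\ge\exp(-y^{O(1)})$. So $\Gamma$ is a lattice of rank $y^{O(1)}$, in which no nonzero vector is shorter than $\exp(-y^{O(1)})$. It follows that a strictly increasing chain of subgroups, each generated by elements $\delta\psi([x])$ coming from tests, has length $y^{O(1)}$.

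The algorithm performs $y^{O(1)}$ independent tests. Let $\Gamma'$ be generated by the elements $\delta\psi([x])$ which they provide. As long as $\varepsilon(\mathcal B(\Gamma'))>\varepsilon_0$, the next test enlarges $\Gamma'$ with probability at least $\varepsilon_0/2$. So with probability $1-o(1)$ we end with $\varepsilon(\mathcal B(\Gamma'))\le\varepsilon_0$. The algorithm then draws the $z'_{ik}$ independently, and \eqref{claim} holds.

Each generator of $\Gamma'$ is known in the form $\psi(\xi')$, by Proposition \ref{prop descent}. Compute a basis for the integer relations among the first components. The corresponding values of $D$ are integer multiples of $R/2$, with multipliers at most $\exp(y^{O(1)})$. Their ratios can therefore be recovered from $y^{O(1)}$ digits by continued fractions. The Euclidean algorithm now gives $\xi$, with $\omega(\xi)=0$, such that $D(\xi)>0$ generates $\Gamma'\cap\R$. By \eqref{claim} and (K3), $D(\xi)$ equals $R$ or $R/2$.

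Finally compute the index of $\Pi'$. By \eqref{index} and \eqref{claim}, this gives the odd part of $|K_2(\OO)|$. Formula \eqref{Lichtenbaum} determines $c$ up to a power of $2$. That power is found by summing a bounded number of terms of the series for $L_{-d}(2)$.
\end{proof}

\begin{theorem}\label{thm formula}
Assume GRH. There is an absolute constant $C$, such that the following statements hold for every fundamental discriminant $-d<0$.
\begin{enumerate}
\item[(i)] There is a formula \eqref{main formula}, in which the rational numbers $c_i$ and $z_i$ have at most $(\log d)^C$ digits in total.
\item[(ii)] Put $E=\exp(C\sqrt{\log d\log\log d})$. A randomized algorithm finds a formula \eqref{main formula} in time $E$, and it is correct with probability at least $\frac34$. Consequently $L_{-d}(2)$ can be computed to $n\ge3$ digits in time $E\,n(\log n)^C$.
\end{enumerate}
\end{theorem}

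\begin{proof}
Integrating the power series of $\arcsin(u)/u$ gives $H(\sin^2\theta)=\int_0^\theta t\cot t\,dt$, for $0\le\theta\le\pi/2$. An integration by parts shows that
\begin{equation}\label{Clausen}
D(e^{2i\theta})=2\operatorname{sgn}(\theta)H(\sin^2\theta)-\theta\log(4\sin^2\theta),\qquad0<|\theta|\le\frac\pi2.
\end{equation}
The duplication formula $D(x^2)=2D(x)+2D(-x)$ then becomes
\begin{equation}\label{duplication}
4H(1-z)-4H(z)+2H\left(4z(1-z)\right)=\pi\log(4-4z),\qquad0\le z\le\frac12.
\end{equation}

Let $\xi$ be given by Theorem \ref{thm Bloch}. For a non-real $x\in K$, let $\theta_1,\theta_2,\theta_3$ be the arguments of $x$, $1/(1-x)$ and $1-1/x$, reduced modulo $\pi$ to $(-\frac\pi2,\frac\pi2]$. The numbers $\sin^2\theta_j$ are rational. Kummer's formula states that $D(x)=\frac12\sum_jD(e^{2i\theta_j})$. In $(\R/\pi\Z)\otimes\Q_{>0}^\times$ we have
\[
\sum_j\theta_j\otimes4\sin^2\theta_j=\arg x\otimes|1-x|^2-\arg(1-x)\otimes|x|^2,
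\]
by the law of sines. The right-hand side is a homomorphic image of $x\wedge(1-x)$. For real $x$ it vanishes, and so does $D(x)$. Since $\omega(\xi)=0$, equation \eqref{Clausen} gives
\[
D(\xi)=\sum_{i,j}n_i\operatorname{sgn}(\theta_{ij})H(\sin^2\theta_{ij})+\frac\pi2\sum_pk_p\log p.
\]
The primes $p$ occur in the small rational numbers $4\sin^2\theta_{ij}$. The $k_p$ are integers with $y^{O(1)}$ digits, and they can be found numerically.

Use \eqref{duplication} to replace each argument greater than $\frac34$ with two arguments which are at most $\frac34$. This adds more terms $\pi\log p$. If $\frac15\le z\le\frac14$, then all three arguments in \eqref{duplication} are at most $\frac45$. That expresses $\pi\log r$ in the required form, for every rational $r\in[3,\frac{16}5]$. Taking quotients covers $r\in[1,\frac{16}{15}]$. Every prime is a power of $\frac{16}{15}$ times such a number, so all of the logarithms disappear. We obtain a formula \eqref{main formula} with $y^{O(1)}$ digits.

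Part (i) follows from $y=\LL^{C_0}$. Part (ii) follows from $y=\exp\sqrt{\LL\log\LL}$, for which $Y=y^2$, if we stop the algorithm at a constant multiple of its expected running time. Each series \eqref{H def} converges geometrically, so binary splitting sums it in quasi-linear time. For the finitely many values of $d$ which we have excluded, apply the same conversion to a generator of the Bloch group, and enlarge $C$.
\end{proof}

\section{Conclusion}

Our results depend on GRH, which enters only through \eqref{GRH}. It would be very interesting to remove it. We have not estimated the constant $C$, and the algorithm is not meant to compete with the searches in \cite{BJ} for small $d$. We also do not know whether the formulas of Theorem \ref{thm formula}(i) can be found in subexponential time, or whether similar formulas exist for $L_{-d}(4)$. The method needs a cohomological interpretation of the constant, so it says nothing about the Madelung constant, which is the subject of the last question in \cite{GR}.

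\begin{thebibliography}{99}
\bibitem{Ash} A. Ash, Small-dimensional classifying spaces for arithmetic subgroups of general linear groups, \textit{Duke Math. J.} 51 (1984), 459--468.
\bibitem{BHV} B. Bekka, P. de la Harpe and A. Valette, \textit{Kazhdan's Property (T)}, Cambridge Univ. Press, 2008.
\bibitem{BeG} K. Belabas and H. Gangl, Generators and relations for $K_2\OO_F$, \textit{K-Theory} 31 (2004), 195--231.
\bibitem{BrG} J. Browkin and H. Gangl, Tame and wild kernels of quadratic imaginary number fields, \textit{Math. Comp.} 68 (1999), 291--305.
\bibitem{Bu} J. Buchmann, A subexponential algorithm for the determination of class groups and regulators of algebraic number fields, \textit{S\'eminaire de Th\'eorie des Nombres, Paris 1988--1989}, Birkh\"auser, 1990, 27--41.
\bibitem{BTW} J. Buchmann, C. Thiel and H. Williams, Short representation of quadratic integers, \textit{Computational Algebra and Number Theory}, Kluwer, 1995, 159--185.
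\bibitem{BJ} D. Burns, R. de Jeu, H. Gangl, A. Rahm and D. Yasaki, Hyperbolic tessellations and generators of $K_3$ for imaginary quadratic fields, \textit{Forum Math. Sigma} 9 (2021); arXiv:1909.09091.
\bibitem{Co} H. Cohen, Computational number theory in relation with $L$-functions, arXiv:1809.10904.
\bibitem{DHZ} J. Dupont, R. Hain and S. Zucker, Regulators and characteristic classes of flat bundles, \textit{CRM Proc. Lecture Notes} 24 (2000), 47--92.
\bibitem{GGY} H. Gangl, P. Gunnells and D. Yasaki, Computations in weight 3 of higher Bloch groups, arXiv:2610.36136.
\bibitem{GTZ} S. Garoufalidis, D. Thurston and C. Zickert, The complex volume of $\SL(n,\C)$-representations of 3-manifolds, \textit{Duke Math. J.} 164 (2015), 2099--2160; arXiv:1111.2828.
\bibitem{GT} B. Green and T. Tao, Linear equations in primes, \textit{Ann. of Math.} 171 (2010), 1753--1850.
\bibitem{Gr} M. Gromov, Singularities, expanders and topology of maps, Part 2, \textit{Geom. Funct. Anal.} 20 (2010), 416--526.
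\bibitem{GR} J. Guillera and M. Rogers, Ramanujan series upside-down, \textit{J. Aust. Math. Soc.} 97 (2014), 78--106.
\bibitem{HM} J. Hafner and K. McCurley, A rigorous subexponential algorithm for computation of class groups, \textit{J. Amer. Math. Soc.} 2 (1989), 837--850.
\bibitem{Hi} G. Hiary, Computing Dirichlet character sums to a power-full modulus, arXiv:1205.4687.
\bibitem{IK} H. Iwaniec and E. Kowalski, \textit{Analytic Number Theory}, Amer. Math. Soc., 2004.
\bibitem{vdK} W. van der Kallen, Homology stability for linear groups, \textit{Invent. Math.} 60 (1980), 269--295.
\bibitem{LS} J. Lagarias and K. Soundararajan, Counting smooth solutions to the equation $A+B=C$, \textit{Proc. London Math. Soc.} 104 (2012), 770--798.
\bibitem{Mi} J. Milnor, \textit{Introduction to Algebraic $K$-Theory}, Princeton Univ. Press, 1971.
\bibitem{Su2} A. Suslin, Stability in algebraic $K$-theory, \textit{Lecture Notes in Math.} 966 (1982), 304--333.
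\bibitem{Su} A. Suslin, $K_3$ of a field, and the Bloch group, \textit{Proc. Steklov Inst. Math.} 183 (1991), 217--239.
\bibitem{Ta} J. Tate, Relations between $K_2$ and Galois cohomology, \textit{Invent. Math.} 36 (1976), 257--274.
\bibitem{We} C. Weibel, \textit{The $K$-book}, Amer. Math. Soc., 2013.
\bibitem{Za} D. Zagier, Hyperbolic manifolds and special values of Dedekind zeta-functions, \textit{Invent. Math.} 83 (1986), 285--301.
\bibitem{Zi} C. Zickert, The extended Bloch group and algebraic $K$-theory, \textit{J. Reine Angew. Math.} 704 (2015), 21--54.
\bibitem{Zu} J. Zuniga, Fast computing formulas for some Dirichlet $L$-series, arXiv:2601.12495.
\end{thebibliography}

\end{document}
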